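\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{remar}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hM}{\widehat M}
\newcommand{\cL}{\mathcal L}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Existence and blow-up rates of type II singularities of the Yamabe flow on manifolds with a cylindrical end}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed manifold of dimension $n\ge3$, and let $g_0$ be a complete metric on $M\setminus\{o\}$ whose end is a round cylinder of scalar curvature one, or is conformal to this cylinder and approaches it at a sufficiently fast exponential rate. We prove that the Yamabe flow of $g_0$ can form a type II singularity at the vanishing time $t=1$ of the cylinder, and we find the blow-up rate. For $3\le n\le17$, an open set of such metrics develops a neckpinch modelled on the Riemannian Schwarzschild metric. The maximal curvature is comparable to $(1-t)^{-n/(n-2)}$ for $n\le5$, and to an explicit power of $1-t$ with a logarithmic correction for $n\ge6$. For every $n\ge3$ we also determine the singularity of all such metrics with scalar curvature $R\ge1$. It is of type II unless $R\equiv1$ or $M$ is conformal to the round sphere. In the type II case the rate is the square of the expression above, and the model is the scalar-flat metric given by the Green function. No symmetry is assumed.

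\medskip\noindent\textbf{Keywords.} Yamabe flow, fast diffusion equation, type II singularity, neckpinch, blow-up rate

\noindent\emph{Mathematics Subject Classification (2020):} Primary 53E99, 35K67; Secondary 35B44, 35C07
\end{abstract}

\section{Introduction}

This paper is concerned with finite time singularities of the Yamabe flow
\begin{equation}\label{yf}
\partial_tg=-Rg
\end{equation}
on complete manifolds of dimension $n\ge3$ with a cylindrical end. Here $R$ is the scalar curvature of $g(t)$. The flow was introduced by R.~Hamilton as an approach to the Yamabe problem. In conformally flat coordinates it is, up to a constant factor in time, the fast diffusion equation $u_t=\Delta u^m$ with $m=\frac{n-2}{n+2}$. A cylindrical end corresponds to a point singularity of $u$ of the critical order $\frac2{1-m}$. A singularity of the flow at time $T$ is of type I if $(T-t)\sup|\Rm|$ stays bounded, and of type II otherwise.

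On closed manifolds the flow is well understood through the work of B.~Chow \cite{Ch}, R.~Ye \cite{Y}, H.~Schwetlick and M.~Struwe \cite{SS} and S.~Brendle \cite{B1}, \cite{B2}. In the noncompact case, singularity formation has been studied mainly for conformally flat metrics on $\R^n$ which are asymptotic to a cylinder. P.~Daskalopoulos and N.~Sesum \cite{DS} and P.~Daskalopoulos, J.~King and N.~Sesum \cite{DKS} proved convergence to shrinking solitons when the second order term of the data at infinity matches that of a soliton. If $x$ is the axial variable of the unit cylinder, this term is a multiple of $e^{-\gamma x}$ with $\gamma<\sqrt{n-2}$, apart from the Barenblatt case $\gamma=2$ in low dimensions. Both papers also contain solutions which outlive their cylindrical end and converge to a smooth shrinker away from one point. These are the closest relatives of the neckpinches constructed below.

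The first type II singularities were found by B.~Choi and P.~Daskalopoulos \cite{CD}. Their rates were obtained by B.~Choi, P.~Daskalopoulos and J.~King \cite{CDK}, who showed that the model is a nontrivial steady soliton. In these examples the data approach the cylinder more slowly than any shrinker, and in \cite{CDK} this slow decay is identified as the feature separating them from the type I solutions. The problem of understanding singularities on general complete manifolds is raised in \cite{DKS}. The results above leave open what happens in the most basic case, where the end is exactly a cylinder. In particular they do not decide whether a type II singularity can occur there.

We will show that it can, in two different ways, both of which are stable. We need some notation. Let
\[
a=\frac{n-2}2,\qquad q=\frac{n-2}4,\qquad p=\frac{n+2}{n-2},\qquad j=\sqrt{n-2}.
\]
Let $(M,h)$ be a closed connected Riemannian manifold such that $h=|dz|^2$ in a coordinate ball $\{|z|<2\}$ centred at $o\in M$. Let $\hM=M\setminus\{o\}$ and $E=\{0<|z|\le1\}$. Put $r=|z|$ on $E$, $r=1$ on $\hM\setminus E$, and $x=-\log r$. Fix a smooth function $\varphi>0$ on $\hM$ with $\varphi=r^{-a}$ on $E$, and let $\hat g=\varphi^{4/(n-2)}h$. Then $(E,\hat g)$ is the half cylinder $[0,\infty)\times S^{n-1}$ with axial variable $x$. We consider the initial metrics
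\begin{equation}\label{data}
g_0=(n-1)(n-2)W_0^{\frac4{n-2}}\hat g,\qquad |W_0-1|\le C_0e^{-\gamma x}\quad\mbox{for some }\gamma>\sqrt{n-2},
\end{equation}
where $W_0$ is smooth and positive and all its $\hat g$-derivatives are bounded. Up to scaling, this class contains every complete connected manifold which is a round half cylinder outside a compact set. The limiting cylinder has scalar curvature one and vanishes at $t=1$. We write
\begin{equation}\label{vars}
g(t)=(n-1)w^{\frac4{n-2}}h,\qquad w=\big((n-2)(1-t)\big)^q\varphi\,W,\qquad\tau=-\log(1-t).
\end{equation}
Let
\[
(c_n,\kappa)=\begin{cases}(q^{1/2}+q^{-1/2},\,0)&\mbox{if }n=3,4,5,\\(2,\,1/2)&\mbox{if }n=6,\\(2,\,3/2)&\mbox{if }n\ge7,\end{cases}
\qquad X(\tau)=\frac{c_n\tau-\kappa\log(1+\tau)}j,
\]
and define
\[
\rho(t)=e^{-X(\tau)},\qquad\sigma(t)=(1-t)^{1/4}\rho(t)^{1/2}.
\]
We write $f_1\asymp f_2$ if $f_1/f_2$ lies between two positive constants. As $t\to1$,
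\begin{equation}\label{rates}
\sigma(t)^{-2}\asymp\begin{cases}(1-t)^{-\frac n{n-2}}&\mbox{if }n=3,4,5,\\
(1-t)^{-\frac32}|\log(1-t)|^{-\frac14}&\mbox{if }n=6,\\
(1-t)^{-\frac12-\frac2{\sqrt{n-2}}}|\log(1-t)|^{-\frac3{2\sqrt{n-2}}}&\mbox{if }n\ge7.\end{cases}
\end{equation}
Thus $(1-t)\sigma^{-2}\to\infty$ exactly when $n\le17$, while $(1-t)\sigma^{-4}\to\infty$ for all $n$. We say that the flow \emph{survives} if the $g(t)$-volume of some compact subset of $\hM$ does not tend to zero as $t\to1$. Our results are as follows.

\begin{thm}\label{thm1}
Let $n\ge3$ and let $g_0$ satisfy \eqref{data}. Then \eqref{yf} has a unique solution on $\hM\times[0,1)$ with $g(0)=g_0$, and there is a constant $c>0$ such that
\begin{equation}\label{lower}
W\ge c\min(1,\rho/r)^a\quad\mbox{in }\hM\times[0,1).
\end{equation}
In particular the Weyl curvature of $g(t)$ is bounded by $C\sigma(t)^{-4}$.
\end{thm}

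\begin{thm}\label{thm2}
Let $3\le n\le17$ and $\gamma>\sqrt{n-2}$. There are constants $\delta,L>0$, depending only on $n$ and $\gamma$, with the following property. Suppose that $g_0$ satisfies \eqref{data} and
\begin{equation}\label{neck}
W_0\le\delta\quad\mbox{on }E\cap\{x\le L\},\qquad W_0\le1+e^{-\gamma x}\quad\mbox{on }\{x\ge L\},
\end{equation}
and that the flow survives. Then
\begin{equation}\label{wneck}
w\asymp1+(1-t)^qr^{-a}\min(1,\rho/r)^a\quad\mbox{in }\hM\times[0,1),
\end{equation}
and the singularity at $t=1$ is of type II with
\begin{equation}\label{rate1}
\sup_{\hM}|\Rm|(\cdot,t)\asymp\sigma(t)^{-2}\quad\mbox{as }t\to1.
\end{equation}
For every sequence $t_k\to1$, the pull-backs of $\sigma(t_k)^{-2}g(t_k)$ by $z\mapsto\sigma(t_k)z$ have a subsequence converging in $C^\infty_{loc}(\R^n\setminus\{0\})$ to a Schwarzschild metric
\[
(n-1)\big(\alpha+\beta|z|^{2-n}\big)^{\frac4{n-2}}|dz|^2,\qquad\alpha,\beta>0.
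\]
The flow survives whenever the Yamabe constant of $(M,h)$ is nonpositive. For any $(M,h)$ it survives if $W_0$ is sufficiently large on a given nonempty open subset of $\hM\setminus E$.
\end{thm}

When the Yamabe constant of $(M,h)$ is positive, let $G=|z|^{2-n}+O(1)$ be the Green function of the conformal Laplacian with pole at $o$.

\begin{thm}\label{thm3}
Let $n\ge3$ and let $g_0$ satisfy \eqref{data}. Assume one of the following.
\begin{itemize}
\item[(a)] $R_{g_0}\ge1$ and $R_{g_0}\not\equiv1$.
\item[(b)] The Yamabe constant of $(M,h)$ is positive, $W_0\le\delta'$ on $\{x\le L'\}$, and $W_0\le1+e^{-\gamma x}$ on $\{x\ge L'\}$. Here $\delta',L'>0$ are suitable constants depending only on $M,h,\varphi,\gamma$.
\end{itemize}
Then the Yamabe constant of $(M,h)$ is positive and
\begin{equation}\label{wcoll}
W\asymp\min(1,\rho/r)^a\quad\mbox{in }\hM\times[0,1).
\end{equation}
For every sequence $t_k\to1$, a subsequence of $\sigma(t_k)^{-4}g(t_k)$ converges in $C^\infty_{loc}(\hM)$ to a positive multiple of $G^{4/(n-2)}h$. If $(M,h)$ is conformally diffeomorphic to the round sphere, the singularity is of type I. Otherwise it is of type II and
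\begin{equation}\label{rate2}
\sup_{\hM}|\Rm|(\cdot,t)\asymp\sigma(t)^{-4}\quad\mbox{as }t\to1.
\end{equation}
\end{thm}

If $R_{g_0}\equiv1$, then $g(t)=(1-t)g_0$. So Theorem \ref{thm3} determines the type and the rate for every metric \eqref{data} with $R_{g_0}\ge1$. It also shows that \eqref{lower} is optimal.

\begin{remar}
Condition \eqref{neck} says that $g_0$ has a long thin neck and is not much wider than the cylinder beyond it. It is compatible with $W_0\equiv1$ for large $x$, and it does not restrict $W_0$ away from $E$. Hence Theorem \ref{thm2} gives type II singularities with an exactly cylindrical end for every $(M,h)$ as above. Taking $M=S^n$ we get conformally flat examples on $\R^n$, which may be chosen rotationally symmetric. With strict inequalities, the conditions \eqref{neck} and (b), and the largeness condition in Theorem \ref{thm2}, are open in the norm $\sup e^{\gamma x}|\cdot|$. Both blow-up limits are scalar-flat, so they are solitons only in the trivial sense of being static. By \eqref{wneck}, the neckpinch removes the end and leaves a metric $g(1)$ uniformly equivalent to $h$.

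We do not classify the singularities of all metrics \eqref{data}, and we make no claim about neckpinches for $n\ge18$. We expect the ratios in \eqref{rate1} and \eqref{rate2} to converge, but we prove only two-sided bounds.
\end{remar}

The function $X(\tau)$ is the position of a front which invades the unstable state $W=1$. The corresponding travelling waves are the shrinkers of \cite{DKS}, where the speeds $c_n/j$ already appear. The front is pushed for $n\le5$, and in this case our barriers follow F.~Rothe \cite{R}. For $n\ge7$ it is pulled and has the logarithmic delay discovered by M.~Bramson \cite{Br} for the KPP equation; see also \cite{HNRR}. The coefficient $1/2$ for $n=6$ is the one found at the transition between these regimes by T.~Giletti \cite{G} and by J.~An, C.~Henderson and L.~Ryzhik \cite{AHR}. These results do not cover our singular quasilinear equation, so we construct the barriers directly. To identify the blow-up limits we use an argument of K.M.~Hui and S.~Kim \cite{HK}: a one-sided bound on the time derivative makes the limit monotone in time, and its two harmonic limits at $\pm\infty$ are then shown to agree.

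The paper is organized as follows. In Section 2 we construct the barriers and prove Theorem \ref{thm1}. In Section 3 we estimate the curvature, find the blow-up limits, and prove Theorems \ref{thm2} and \ref{thm3}.

We close this section with some definitions. Let $\cL=\Delta_h-\frac{n-2}{4(n-1)}R_h$, and let $\hL$ be the same operator for $\hat g$. On $E$ we have $\hL=\partial_x^2+\Delta_{S^{n-1}}-a^2$. By \eqref{vars} and the identity $\cL(\varphi U)=\varphi^p\hL U$, the flow \eqref{yf} is equivalent to each of the equations
\begin{equation}\label{eqs}
w^{p-1}w_t=\cL w,\qquad\quad\cP W:=W^{p-1}DW-\hL W=0,\quad\mbox{where }D=2a\partial_\tau-a^2.
\end{equation}
Moreover
\begin{equation}\label{R}
w_t=-qRw,\qquad DW=-a^2(1-t)RW.
\end{equation}
By a solution we mean a smooth $W>0$ such that $W$, $1/W$ and all derivatives of $W$ are bounded on compact time intervals. Let $\lambda_1$ be the first eigenvalue of $-\cL$ on $M$, which has the sign of the Yamabe constant, and let $\phi_1>0$ be its eigenfunction. The letters $c,C$ denote positive constants which may change from line to line.

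\section{Barriers and existence of the flow}

The metric $\hat g$ has bounded geometry, and $\cP W=0$ is uniformly parabolic while $W$ lies between two positive constants. By standard theory \cite{LSU} there is a solution on a maximal interval $0\le\tau<\tau_*$. If $\tau_*<\infty$, then $W$ or $1/W$ is unbounded on this interval.

\begin{lemm}\label{comp}
Let $W$ be a solution, let $\Omega=\hM$ or $\Omega=\{x>0\}$, and let $U$ be smooth on $\Omega\times[0,\tau_1]$, where $\tau_1<\tau_*$.
\begin{itemize}
\item[(i)] Suppose that $\inf U>0$, $\cP U\ge0$ and $U\ge W$ at $\tau=0$. If $\Omega\ne\hM$, suppose also that $U\to\infty$ uniformly as $x\to0$. Then $U\ge W$.
\item[(ii)] Suppose that $\Omega=\{x>0\}$, that $U$ is bounded and continuous up to $x=0$, that $\cP U\le0$ where $U>0$, and that $U\le W$ at $\tau=0$ and at $x=0$. Then $U\le W$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $Z=W-U$ in case (i) and $Z=U-W$ in case (ii). On the set $\{Z>0\}$ both $U$ and $W$ lie between two positive constants. Since
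\[
\cP W-\cP U=2aU^{p-1}(W-U)_\tau-\hL(W-U)+2a(W^{p-1}-U^{p-1})W_\tau-a^2(W^p-U^p)
\]
and $W_\tau$ is bounded, we have $2aZ_\tau\le U^{1-p}\hL Z+CZ$ on this set. The maximum principle for bounded functions gives $Z\le0$.
\end{proof}

In particular solutions are unique.

\begin{lemm}\label{apriori}
There is a constant $C$ such that $w_t\le Cw$ and $w\le C\varphi$ for $\tau<\tau_*$. If $R_{g_0}\ge1$, then $W_\tau\le0$. For every compact set $\cK\subset\hM$ there is a constant $C_\cK$ such that
\begin{equation}\label{wh}
\int_\cK W(\cdot,\tau)\,dv_{\hat g}\le C_\cK\inf_\cK W(\cdot,\tau)\quad\forall\,0\le\tau<\tau_*.
\end{equation}
\end{lemm}

\begin{proof}
The scalar curvature is bounded on compact time intervals and satisfies $R_t=(n-1)\Delta_gR+R^2$. Hence $R\ge-C$, and $R\ge1/(1-t)$ if $R_{g_0}\ge1$. The first assertions now follow from \eqref{R}. They show that $(1-t)W^{p-1}\le C$, so
\[
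\hL W=-a^2(1-t)RW^p\le CW.
\]
The weak Harnack inequality for nonnegative supersolutions \cite[Theorem 8.18]{GT}, applied along a finite chain of balls, gives \eqref{wh}.
\end{proof}

For functions of $(x,\tau)$ alone, put $y=jx$ and $U=(1+f)^{-q}$. Using $q(p-1)=1$ and $j^2=2a$, we find
\begin{equation}\label{N}
\cP U=-a^2(1+f)^{-q-2}\cN f,\qquad\cN f:=f_\tau-(1+f)(f_{yy}+f)+(q+1)f_y^2.
\end{equation}
Let $\lambda=q^{-1/2}$, so that $\lambda j=2$. For $n\le6$ the function $e^{-\lambda(y-c_n\tau)}$ solves $\cN f=0$; it is the Barenblatt solution. The next lemma describes the wave that we use when $n\ge6$.

\begin{lemm}\label{wave}
Let $n\ge6$. There is a smooth function $F>0$ on $\R$ such that $\cN\big(F(y-2\tau)\big)=0$, $-F'\asymp F$ and $|F''|\le CF$. The function $b=-F(1+F)/F'$ satisfies $b>1$, and
\begin{align}
&F\asymp e^{-\lambda\zeta},\qquad b+|b'|\le CF&&\forall\zeta\le1,\label{w1}\\
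&ce^{-\zeta}\le F\le C\zeta e^{-\zeta},\qquad b=1+\frac{\kappa-\frac12}\zeta+O(\zeta^{-2}),\qquad b'=O(\zeta^{-2})&&\forall\zeta\ge1.\label{w2}
\end{align}
Moreover there is a smooth function $\psi>0$ on $\R$ such that
\begin{equation}\label{psi}
(1+F)\psi''+2(b-1)\psi'=\kappa,
\end{equation}
$\psi+|\psi'|+|\psi''|\le C/F$ on $(-\infty,1]$, and
\begin{equation}\label{psi2}
\psi(\xi)=\frac{\xi^2}4+O(\xi),\qquad\psi'(\xi)=\frac\xi2+O(1),\qquad\psi''(\xi)=O(1)\qquad\forall\xi\ge1.
\end{equation}
\end{lemm}

\begin{proof}
For $n=6$ take $F=e^{-\zeta}$, so that $b=1+e^{-\zeta}$. Now let $n\ge7$, so that $\lambda<1$. In the variables $V=1/(1+F)$ and $\mu=-F'/F$ the equation for $F$ becomes
\[
V'=\mu V(1-V),\qquad\mu'=V(1-\mu)^2+(1-V)(1-q\mu^2).
\]
The point $(0,\lambda)$ is a saddle with eigenvalues $\lambda$ and $-2q\lambda$. One branch of its unstable manifold enters the rectangle $0<V<1$, $\lambda<\mu<1$. This rectangle is positively invariant, because $\mu'>0$ on $\mu=\lambda$ and $\mu'<0$ on $\mu=1$. Let $F$ correspond to this branch. As $\zeta\to-\infty$ we have $V\asymp e^{\lambda\zeta}$ and $|\mu-\lambda|+|\mu'|\le CV$. Since $b=(1+F)/\mu$, this gives \eqref{w1}.

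For $\zeta\ge0$ we have $F\le Ce^{-\lambda\zeta}$. The function $\nu=1-\mu$ satisfies
\[
(1/\nu)'=V-(1-V)(q\mu^2-1)\nu^{-2}\le1.
\]
Hence $1/\nu\le\zeta+C$. Inserting this bound, we get $(1/\nu)'=1+O((1+\zeta)^2e^{-\lambda\zeta})$, and so $1/\nu=\zeta+O(1)$. Therefore $\mu=1-1/\zeta+O(\zeta^{-2})$ and $\mu'=O(\zeta^{-2})$ for $\zeta\ge1$, which gives \eqref{w2}.

For $n\ge6$ let $V=1/(1+F)$ and $b_0=2(b-1)V$. Then $b_0$ is positive and bounded. Define $\psi$ by $\psi(-\infty)=0$ and
\[
\psi'(\xi)=\kappa\int_{-\infty}^\xi V(\zeta)\exp\Big(-\int_\zeta^\xi b_0\Big)\,d\zeta.
\]
Then \eqref{psi} holds, and the bounds on $(-\infty,1]$ follow from $V\asymp e^{\lambda\zeta}$. For $\xi\ge1$ the factor $\exp\int_1^\xi b_0$ is a constant times $\xi^2(1+O(1/\xi))$ if $n\ge7$. It is a constant times $1+O(e^{-\xi})$ if $n=6$. In both cases $\psi'=\xi/2+O(1)$, and the rest of \eqref{psi2} follows by integration and from \eqref{psi}.
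\end{proof}

\begin{lemm}\label{front}
Let $n\ge3$ and $\gamma>j$. There are smooth positive functions $A^\pm(x,\tau)$ on $\R\times[0,\infty)$ and a constant $x_1\ge0$, depending only on $n$ and $\gamma$, such that:
\begin{itemize}
\item[(i)] $\pm\cP A^\pm\ge0$ everywhere, and $\pm\cP A^\pm\ge c(1+\tau)^{-3/2}(A^\pm)^p$ for $x\le X(\tau)$;
\item[(ii)] $A^\pm\asymp\min(1,e^{a(x-X)})$, and $|A^\pm_\tau|+|A^\pm_x|+|A^\pm_{xx}|\le CA^\pm$ for $x\le X(\tau)$;
\item[(iii)] $A^-<1$ everywhere, and $\pm(A^\pm(x,0)-1)\ge e^{-\gamma x}$ for $x\ge x_1$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $\iota\in\{1,-1\}$. We will find a function $s(\tau)$ such that $s(\tau)-\kappa\log(1+\tau)$ is bounded and nonpositive. With
\[
\xi=y-c_n\tau+s(\tau),
\]
we then have $\xi\le j(x-X)$ and $\xi=j(x-X)+O(1)$. We will also find a function $f$ with these properties:
\begin{itemize}
\item $\iota\cN f\ge0$ everywhere, and $f>0$ if $\iota=1$;
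\item for $\xi\le0$: $f\asymp e^{-\lambda\xi}$, $|f_\tau|+|f_y|+|f_{yy}|\le Cf$ and $\iota\cN f\ge c(1+\tau)^{-3/2}f$;
\item for $\xi\ge0$: $-1/2\le f\le C$;
\item at $\tau=0$ and for large $\xi$: $\iota f\ge ce^{-\gamma'\xi}$, where $\gamma'<\gamma/j$.
\end{itemize}
By \eqref{N}, the function $(1+f)^{-q}$ is then the required $A^-$ if $\iota=1$, and $A^+$ if $\iota=-1$.

Fix a smooth function $\Theta\ge0$ with $\Theta(\eta)=0$ for $\eta\le1$ and $\Theta(\eta)=e^{-\eta}$ for $\eta\ge2$. Write $|f|_2=|f|+|f_y|+|f_{yy}|$. For any $f_0$ and $\chi$,
\begin{equation}\label{quad}
\cN(f_0+\iota\chi)=\cN f_0+\iota(\chi_\tau-\chi_{yy}-\chi)+Q,\qquad|Q|\le C(|f_0|_2+|\chi|_2)|\chi|_2.
\end{equation}
We consider two cases.

\medskip\noindent\textbf{Case 1}: $n\le5$. Here $\lambda>1$ and $c_n=\lambda+1/\lambda>2$. Let
\[
\e=(\tau+\tau_0)^{-3/2},\qquad s'=-\iota K\e,\qquad f_0=e^{-\lambda\xi},\qquad\chi=\e\Theta(\xi),\qquad f=f_0+\iota\chi,
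\]
where $K$ and then $\tau_0$ are large and $K\e\le1$. The additive constant in $s$ is chosen so that $s\le0$. We have $\iota\cN f_0=\lambda K\e f_0$. For $\xi\le2$ the other terms in \eqref{quad} are bounded by $C\e f_0$, with $C$ independent of $K$. For $\xi\ge2$,
\[
\chi_\tau-\chi_{yy}-\chi=\Big(c_n-2+\frac{\e'}\e-s'\Big)\chi,\qquad|Q|\le C\e f_0+C\e\chi.
\]
Hence $\iota\cN f\ge\e f_0$ if $K$ and then $\tau_0$ are large enough. The other properties are clear, with $\gamma'=1$.

\medskip\noindent\textbf{Case 2}: $n\ge6$. Let $\e(\tau)$ and $s(\tau)$ solve
\begin{equation}\label{ode}
\e'=-\e^2-\iota K\e^{5/2},\qquad s'=\kappa\e-\iota K\e^{3/2},\qquad\e(0)=\e_0,
\end{equation}
where $K\e_0^{1/2}\le1/2$. Then $\e^2/2\le-\e'\le3\e^2/2$ and $0\le s'\le2\e$. It follows that $\e\asymp(1+\tau)^{-1}$ and $(1/\e)'=1+O((1+\tau)^{-1/2})$. Hence $\e=(1+\tau)^{-1}+O((1+\tau)^{-3/2})$ and $s=\kappa\log(1+\tau)+O(1)$. We choose the additive constant so that $s\le\kappa\log(1+\tau)$. Let
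\[
\zeta=\xi+\e\psi(\xi),\qquad f_0=F(\zeta).
\]
The equation for $F$ reads $(1+F)F''-(q+1)F'^2=(b-2)F'$. Therefore
\[
\cN f_0=F'(\zeta)\big[\zeta_\tau-(1+F(\zeta))\zeta_{yy}-(b(\zeta)-2)\zeta_y^2+b(\zeta)\big].
\]
By \eqref{psi} the bracket equals $(s'-\kappa\e)+(\e'+\e^2)\psi+\mathcal E$, where
\[
\mathcal E=s'\e\psi'-\e\big[(F(\zeta)-F(\xi))\psi''+2(b(\zeta)-b(\xi))\psi'\big]+\e^2\big[(2-b(\zeta))\psi'^2-\psi\big]
\]
and $\psi$ is evaluated at $\xi$. We claim that
\begin{equation}\label{err}
|\mathcal E|\le C\e^2(1+\xi_+),
\end{equation}
with $C$ independent of $K$ and $\e_0$.

For $\xi\le1$ we have $0<\zeta-\xi\le C\e$. So the increments of $F$ and $b$ are $O(\e F(\xi))$, while $b(\zeta)=O(F(\xi))$ and $\psi,\psi',\psi''$ are $O(1/F(\xi))$. This gives \eqref{err} for $\xi\le1$. For $\xi\ge1$ we have $0<\zeta-\xi\le C\e\xi^2$, and $|F'|+|b'|\le C\xi^{-2}$ on $[\xi,\zeta]$. So the increments are $O(\e)$. Also $\psi'^2-\psi=O(\xi)$ and $(b(\zeta)-1)\psi'^2=O(\xi)$ by \eqref{w2} and \eqref{psi2}. This proves \eqref{err}.

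Since $(1+\xi_+)^2\le C(1+\psi)$, we have $\e^{1/2}(1+\xi_+)\le C(1+\e\psi)$. By \eqref{ode} and \eqref{err} we can therefore fix $K$ so that
\begin{equation}\label{margin}
\iota\cN f_0=|F'(\zeta)|\big(K\e^{3/2}(1+\e\psi)-\iota\mathcal E\big)\ge\e^{3/2}|F'(\zeta)|.
\end{equation}

Now let $\eta=\e^{1/2}\xi$, $\chi=\e e^{-\xi}\Theta(\eta)$ and $f=f_0+\iota\chi$. On the support of $\chi$ we have $\xi\ge\e^{-1/2}$, $|f_0|_2\le C\xi^3e^{-\xi}$ and $|\chi|_2\le C\e e^{-\xi-\eta}$. Hence $|Q|\le\e^2e^{-\xi-\eta}$ if $\e_0$ is small. Next,
\[
\chi_\tau-\chi_{yy}-\chi=e^{-\xi}\Big[\e'\Big(\Theta+\frac\eta2\Theta'\Big)-s'\e\big(\Theta-\e^{1/2}\Theta'\big)-\e^2\Theta''\Big].
\]
For $\eta\ge26$ this is at least $\e^2e^{-\xi-\eta}\big(\frac{\eta-2}4-5\big)\ge|Q|$. For $1\le\eta\le26$ it is $O(\e^2e^{-\xi})$. In this range $\zeta\le\xi+C$, so the right side of \eqref{margin} is at least $c\e^{3/2}e^{-\xi}$. Thus $\iota\cN f\ge0$ everywhere if $\e_0$ is small.

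The properties for $\xi\le0$ follow from \eqref{margin} and Lemma \ref{wave}, and the bounds for $\xi\ge0$ are clear. Finally, at $\tau=0$ the function $f_0$ decays like a Gaussian as $\xi\to\infty$. So the last property holds with $\gamma'=1+\e_0^{1/2}$, which is less than $\gamma/j$ when $\e_0$ is small.
\end{proof}

We next attach these barriers to the rest of the manifold. Fix a smooth function $\omega:\R\to[0,1]$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For large constants $k$ and $\ell$, chosen in this order, put
\[
X_\ell=X+\ell,\qquad\chi_1=\omega(x-X_\ell+k+1).
\]
Note that $X\ge0$, $|X'|\le C$, and $X$ grows linearly. We will use the following observation on strips of unit width which move with bounded speed.
\begin{itemize}
\item[$(*)$] Suppose that on such a strip $T$ lies between two positive constants and has bounded derivatives, and that $\pm\cP T\ge c(1+\tau)^{-3/2}$. Suppose that $U-T$, its first $\tau$-derivative and its first two spatial derivatives are $O(\theta)$, where $\theta\le Ce^{-c(\ell+\tau)}$. Then $\cP U=\cP T+O(\theta)$, and so $\pm\cP U\ge0$ if $\ell$ is large. The constants may depend on $k$ but not on $\ell$.
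\end{itemize}
We will also use the elementary inequality
\begin{equation}\label{elem}
0\le(u^{p-1}-v^{p-1})v\le Cu^{p-1}\min(v,u-v)\quad\forall\,0<v\le u.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}:]
Let $A(x,\tau)=A^-(x-\ell,\tau)$ and $\theta=Ke^{-aX_\ell}$. By Lemma \ref{front}(ii) we can choose $K$, independent of $\ell$, so that $A(0,\tau)\le\theta$. Let $U=A-\theta\chi_1$ on $E$. Then $U\le0$ at $x=0$.

Where $x\le X_\ell-k-1$ and $U>0$, Lemma \ref{front} and \eqref{elem} give
\[
\cP U=\cP A+(U^{p-1}-A^{p-1})DA-U^{p-1}D\theta-a^2\theta\le(CA^{p-1}-a^2)\theta.
\]
Here $A^{p-1}\le Ce^{-2k}$, so the right side is nonpositive for large $k$. On the strip $X_\ell-k-1\le x\le X_\ell-k$ we have $\cP U\le0$ by $(*)$. To the right of this strip $U=A$.

We check that $A(\cdot,0)\le W_0$ when $\ell$ is large. For $x\le\ell/2$ we have $A\le Ce^{-a\ell/2}\le\inf W_0$. For $\ell/2\le x\le\ell+x_1$ we have $A\le1-c\le1-C_0e^{-\gamma x}$. For $x\ge\ell+x_1$ we have $A\le1-e^{-\gamma(x-\ell)}\le1-C_0e^{-\gamma x}$. Lemma \ref{comp} now gives $W\ge U$ on $E$.

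There is a constant $x_2\ge1$ such that $U\ge A/2$ for $x\ge x_2$. Since $e^{a(x-X)}=(\rho/r)^a$, this proves \eqref{lower} for $x\ge x_2$ and $\tau<\tau_*$. By \eqref{wh} with $\cK=\{x\le x_2+1\}$ we also get $W\ge ce^{-aX}$ on $\cK$. So \eqref{lower} holds on $\hM$ for $\tau<\tau_*$. Together with $w\le C\varphi$ this shows that $\tau_*=\infty$.

Finally, the Weyl tensor of $\hat g$ has compact support, and on this support $g(t)\ge c(1-t)\rho^2\hat g=c\sigma^4\hat g$. The bound on the Weyl curvature follows by conformal invariance.
\end{proof}

\begin{lemm}\label{upper1}
Let $3\le n\le17$. There are constants $\delta,L>0$, depending only on $n$ and $\gamma$, such that \eqref{neck} implies
\begin{equation}\label{up1}
W\le C\big(e^{-a(x-\tau/2)}+\min(1,e^{a(x-X)})\big)\quad\forall x\ge1,\ \tau\ge0.
\end{equation}
\end{lemm}

\begin{proof}
For $x>0$ let
\[
\Phi=\big(m_0(\tau)e^\tau\big)^q(\sinh x)^{-a},\qquad m_0(0)=1,\qquad m_0'=\frac{a+1}ae^{-\tau}+(1+\tau)^{-3/2}.
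\]
This is a perturbation of an expanding hyperbolic metric on the unit ball. The function $m_0$ is increasing and bounded, and a direct computation gives
\[
D\Phi=a^2\frac{m_0'}{m_0}\Phi\ge0,\qquad\cP\Phi=\frac{a^2}{m_0}(1+\tau)^{-3/2}\Phi^p.
\]
Moreover $\Phi\to\infty$ as $x\to0$, and $\Phi\asymp e^{-a(x-\tau/2)}$ for $x\ge1$.

Since $n\le17$, we have $c_n/j>1/2$. Hence $X_\ell-\tau/2\ge\ell-C+c\tau$. Let $A(x,\tau)=A^+(x-\ell,\tau)$ and
\[
\theta=e^{-\frac a2(X_\ell-\tau/2)},\qquad\chi_2=1-\omega(x-\tau/2-k),\qquad U=\chi_2A+\chi_1\Phi+\chi_1\chi_2\theta.
\]
For large $\ell$ the transition strips of $\chi_1$ and $\chi_2$ are disjoint. Also $A\Phi\le C\theta^2$ for $x\ge1$.

To the left of both strips $U=\Phi$, and to the right of both $U=A$. On the left strip $U-\Phi=\chi_2(A+\theta)$, and on the right strip $U-A=\chi_1(\Phi+\theta)$. In both cases $(*)$ applies and gives $\cP U\ge0$. Between the strips $U=A+\Phi+\theta$ and
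\[
\cP U=\cP A+\cP\Phi+(U^{p-1}-A^{p-1})DA+(U^{p-1}-\Phi^{p-1})D\Phi+U^{p-1}D\theta+a^2\theta.
\]
There we have $|DA|\le CA$, $|D\theta|\le C\theta$ and $\min(A,\Phi+\theta)\le(A\Phi)^{1/2}+\theta\le C\theta$. Hence by \eqref{elem},
\[
\cP U\ge(a^2-CU^{p-1})\theta.
\]
Since $U\le Ce^{-ak}+\theta$ between the strips, this is nonnegative when $k$ and then $\ell$ are large. Thus $\cP U\ge0$ for all $x>0$.

Let $L=\ell+x_1$ and $\delta=\inf_{0<x\le L}U(x,0)>0$. For $x\ge L$ we have $U(x,0)\ge1+e^{-\gamma x}$ by Lemma \ref{front}(iii). So \eqref{neck} and Lemma \ref{comp} give $W\le U$. Since $2\theta\le e^{-a(x-\tau/2)}+e^{a(x-X_\ell)}$, and $\chi_1=0$ for $x\ge X_\ell$, we obtain \eqref{up1}.
\end{proof}

\begin{lemm}\label{upper2}
Let $n\ge3$ and $\lambda_1>0$. For every sufficiently large $\ell$ there is a constant $\delta_\ell>0$ with the following property. If $W$ is any solution with
\[
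W(\cdot,0)\le\delta_\ell\quad\mbox{on }\{x\le\ell+x_1\},\qquad W(\cdot,0)\le1+e^{-\gamma(x-\ell)}\quad\mbox{on }\{x\ge\ell+x_1\},
\]
then $W\le C\min(1,e^{a(x-X)})$ on $\hM$ for all $\tau\ge0$.
\end{lemm}

\begin{proof}
We have $\hL1=-a^2$ on $E$ and $\hL(\phi_1/\varphi)=-\lambda_1\phi_1\varphi^{-p}<0$ on $\hM$. So for a large constant $C$ the function $H=1+C\phi_1/\varphi$ satisfies $\hL H\le-a^2$ on $\hM$. It is bounded together with its derivatives. Let $A(x,\tau)=A^+(x-\ell,\tau)$, $\theta=Ke^{-aX_\ell}$ and
\[
U=(1-\omega(x))A+\theta\chi_1H.
\]
On $\{x\le1\}$ the first term and its derivatives are $O(e^{-aX_\ell})$. Hence for $K\ge1$,
\[
\cP U\ge(a^2K-C-CKU^{p-1})e^{-aX_\ell}\quad\mbox{on }\{x\le1\}.
\]
We fix $K$ so that $a^2K\ge2C$. Then the right side is nonnegative for large $\ell$. For $1\le x\le X_\ell-k-1$, by \eqref{elem},
\[
\cP U=\cP A+(U^{p-1}-A^{p-1})DA+U^{p-1}HD\theta-\theta\hL H\ge(a^2-CU^{p-1})\theta,
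\]
and this is nonnegative when $k$ and then $\ell$ are large. On the next strip we use $(*)$, and beyond it $U=A$. Let $\delta_\ell$ be the infimum of $U(\cdot,0)$ over $\{x\le\ell+x_1\}$. Lemmas \ref{comp} and \ref{front} give $W\le U\le C\min(1,e^{a(x-X)})$.
\end{proof}

\section{Asymptotic behaviour at the singular time}

In this section we turn the bounds on the conformal factor into curvature estimates and identify the blow-up limits. We begin with some auxiliary lemmas.

\begin{lemm}\label{interior}
Let $\Lambda,d>0$. Suppose that $w$ solves $w^{p-1}w_t=\Delta w$ and $w\asymp\Lambda$ in $B_d(z_0)\times[t_0-c\Lambda^{p-1}d^2,t_0]$. Then at $(z_0,t_0)$,
\[
|\nabla^iw|\le C_i\Lambda d^{-i}\quad\forall i\ge1,\qquad|\Rm|\le C\Lambda^{1-p}d^{-2}.
\]
The constants depend only on $n$, $i$, $c$ and the constants in $w\asymp\Lambda$. The same estimates hold for \eqref{eqs} on sufficiently small geodesic balls of $(M,h)$, with constants depending also on $h$.
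\end{lemm}

\begin{proof}
The function $\Lambda^{-1}w(z_0+dz,t_0+\Lambda^{p-1}d^2s)$ solves a uniformly parabolic equation on a cylinder of fixed size. The Krylov--Safonov estimate \cite{KS} and then the Schauder estimates \cite{LSU} bound all its derivatives at $(0,0)$.
\end{proof}

\begin{lemm}\label{end}
Let $v$ be a smooth solution of $v^{p-1}v_s=\Delta v$ in $\{|z|\ge1\}\times\R$ with $0<c\le v\le m_1$. Then there is a constant $\alpha>0$, independent of $s$, such that
\[
|v(z,s)-\alpha|\le2m_1|z|^{2-n}\quad\forall|z|\ge1,\ s\in\R.
\]
\end{lemm}

\begin{proof}
The functions $v\pm2m_1|z|^{2-n}$ solve the linear equation $Z_s=v^{1-p}\Delta Z$. Let
\[
v^\flat=\max(v-2m_1|z|^{2-n},0),\qquad v^\sharp=\min(v+2m_1|z|^{2-n},m_1).
\]
Near $|z|=1$ these functions equal $0$ and $m_1$, and we extend them to the unit ball by these constants. Then $v^\flat\le v^\sharp$ in $\R^n\times\R$. Let $S=\sup v^\flat$ and $I=\inf v^\sharp$. The functions $S-v^\flat$ and $v^\sharp-I$ are nonnegative viscosity supersolutions in $\R^n\times\R$ of a uniformly parabolic Pucci equation.

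We use the weak Harnack inequality \cite{KS}, \cite{W}. There are constants $\epsilon,C>0$ such that every such supersolution $Z$ satisfies, for all $d>0$,
\[
\Big(\frac1{|Q_d|}\int_{Q_d}Z^\epsilon\Big)^{1/\epsilon}\le C\inf_{B_d\times(-d^2,d^2)}Z,\qquad Q_d=B_d\times(-3d^2,-2d^2).
\]
For both of our functions the right side tends to $0$ as $d\to\infty$. Since $S-I\le(S-v^\flat)+(v^\sharp-I)$ at every point, we conclude that $S\le I$. Hence
\[
v-2m_1|z|^{2-n}\le S\le I\le v+2m_1|z|^{2-n},
\]
and we may take $\alpha=S$, which is at least $c$.
\end{proof}

\begin{lemm}\label{survive}
If the flow survives, then $w\ge c$ in $\hM\times[0,1)$. The flow survives in the two cases listed at the end of Theorem \ref{thm2}.
\end{lemm}

\begin{proof}
For each $t_1<1$ we have $w\to\infty$ at $o$, uniformly for $t\le t_1$. So $w$ can be compared with bounded subsolutions by the maximum principle on compact subdomains of $\hM$.

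Suppose that the flow survives. Since $w\le C\varphi$, there are a compact set $\cK\supset\{x=0\}$ and a sequence $t_k\to1$ with $\int_\cK w(\cdot,t_k)\ge c$. By \eqref{wh}, $w(\cdot,t_k)\ge c$ on $\cK$. Since $w_t\le Cw$, this bound holds for all $t<1$ with a smaller constant. Comparison with a constant solution extends it to $E$.

If $\lambda_1\le0$, then $\cL\phi_1\ge0$, so $c\phi_1$ is a subsolution for every $c>0$. Hence $w\ge c\phi_1$ for a small $c$, and the flow survives.

Finally let $\mathcal O\subset\hM\setminus E$ be open and nonempty. Choose $\vartheta\in C_c^\infty(\mathcal O)$ with $0\le\vartheta\le1$ and $\vartheta\not\equiv0$, and let $J(t)=\int w^p\vartheta^n\,dv_h$. Since $(n-2)p\ge n$,
\[
J'=p\int w\,\cL(\vartheta^n)\,dv_h\ge-C\int w\,\vartheta^{n-2}\,dv_h\ge-CJ^{1/p}.
\]
Thus $J(t)^{1-1/p}\ge J(0)^{1-1/p}-C$ for $t<1$, where $C$ does not depend on $W_0$. If $W_0$ is large on $\mathcal O$, then $J\ge1$ on $[0,1)$ and the flow survives.
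\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}:]
Let $\delta$ and $L$ be given by Lemma \ref{upper1}. The last assertion of the theorem is contained in Lemma \ref{survive}. The upper bound in \eqref{wneck} follows from \eqref{up1} for $x\ge1$, and from $w\le C\varphi$ for $x\le1$. The lower bound follows from \eqref{lower} and Lemma \ref{survive}. Since $\sigma^4=(1-t)\rho^2$, \eqref{wneck} gives
\begin{equation}\label{scale}
w\asymp1+(\sigma/r)^{n-2}\quad\mbox{for }r\ge\rho,\qquad w^{p-1}r^2\asymp r^2+(1-t)\min(1,\rho/r)^2.
\end{equation}
As $n\le17$, we have $\rho/\sigma\to0$ and $\sigma^2/(1-t)\to0$ when $t\to1$.

Fix a point $z_0\in\hM$ and a time $t_0\ge1/2$. Let $r_0=r(z_0)$ and $\Lambda=w(z_0,t_0)$. We apply Lemma \ref{interior} with $d=cr_0$, where $c$ is small. By \eqref{scale} the time interval in that lemma has length at most $\frac14(r_0^2+1-t_0)$. We check that $w\asymp\Lambda$ on the corresponding cylinder. If $r_0^2\le1-t_0$, then $1-t\asymp1-t_0$ and $\rho(t)\asymp\rho(t_0)$ there, so this follows from \eqref{wneck}. If $r_0^2\ge1-t_0$, then $1-t\le2r_0^2$ there, and \eqref{wneck} gives $w\asymp1$. Therefore, for $t\ge1/2$,
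\[
|\Rm|\le\frac C{r^2+(1-t)\min(1,\rho/r)^2}.
\]
The denominator equals $r^2+\sigma^4r^{-2}\ge2\sigma^2$ if $r\ge\rho$, and it is at least $1-t\ge c\sigma^2$ if $r\le\rho$. This proves the upper bound in \eqref{rate1}.

Let $t_k\to1$, $\sigma_k=\sigma(t_k)$ and
\[
v_k(z,s)=w(\sigma_kz,t_k+\sigma_k^2s).
\]
Since $\sigma_k^2/(1-t_k)\to0$, the domains of $v_k$ exhaust $(\R^n\setminus\{0\})\times\R$, and $\sigma(t_k+\sigma_k^2s)/\sigma_k\to1$ locally uniformly in $s$. By \eqref{scale} and Lemma \ref{interior}, a subsequence converges in $C^\infty_{loc}$ to a solution $v$ of
\[
v^{p-1}v_s=\Delta v,\qquad v\asymp1+|z|^{2-n}\qquad\mbox{in }(\R^n\setminus\{0\})\times\R.
\]
By Lemma \ref{apriori}, $\partial_sv_k\le C\sigma_k^2v_k$. Hence $v_s\le0$.

The Kelvin transform $|z|^{2-n}v(z/|z|^2,s)$ solves the same equation and has the same bounds. Applying Lemma \ref{end} to both functions, we find $\alpha,\beta>0$ such that, uniformly in $s\in\R$,
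\begin{equation}\label{ends}
v\to\alpha\quad\mbox{as }|z|\to\infty,\qquad|z|^{n-2}v\to\beta\quad\mbox{as }z\to0.
\end{equation}
We now argue as in \cite{HK}. By monotonicity and Lemma \ref{interior}, the limits $v_\pm=\lim_{s\to\pm\infty}v(\cdot,s)$ exist and are positive harmonic functions on $\R^n\setminus\{0\}$. Both satisfy \eqref{ends}. By B\^ocher's theorem and Liouville's theorem, $v_+=v_-=\alpha+\beta|z|^{2-n}$. Since $v_+\le v\le v_-$, we get
\[
v=\alpha+\beta|z|^{2-n}.
\]
The pull-back of $\sigma_k^{-2}g(t_k)$ is $(n-1)v_k(\cdot,0)^{4/(n-2)}|dz|^2$, so the asserted convergence follows.

The limit metric is not flat, because $\alpha,\beta>0$. Thus every sequence $t_k\to1$ has a subsequence along which $\sigma_k^2\sup|\Rm|(\cdot,t_k)$ is bounded away from zero. This proves the lower bound in \eqref{rate1}, and the singularity is of type II by \eqref{rates}.
\end{proof}

\begin{lemm}\label{Rone}
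Suppose that $R_{g_0}\ge1$ and $R_{g_0}\not\equiv1$. Then $\lambda_1>0$, $W\le W_0$, and $W\to0$ uniformly on compact subsets of $\hM$ as $\tau\to\infty$.
\end{lemm}

\begin{proof}
Let $w_0=w(\cdot,0)$. Then $\cL w_0<0$ and $w_0\to\infty$ at $o$. At a minimum point of $w_0/\phi_1$ we have $\cL w_0\ge-\lambda_1w_0$. Hence $\lambda_1>0$.

By Lemma \ref{apriori}, $W$ decreases to a limit $W_\infty\ge0$. Suppose first that $W_\infty>0$ everywhere. By \eqref{wh}, $W$ is then bounded below on each compact set, so the convergence is locally smooth and $-\hL W_\infty=a^2W_\infty^p$. Also $-\hL W_0=a^2R_{g_0}W_0^p$. With $u=W_0/W_\infty\ge1$ we obtain, in the metric $\hat g$,
\[
-\frac1u\,\mathrm{div}(W_\infty^2\nabla u)=a^2W_\infty^2\big(R_{g_0}W_0^{p-1}-W_\infty^{p-1}\big)\ge a^2W_\infty^2W_0^{p-1}(R_{g_0}-1).
\]
Multiply by $\vartheta_i^2$, where $\vartheta_i=\omega(x/i)$, and integrate by parts. By the Cauchy--Schwarz inequality,
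\[
a^2\int\vartheta_i^2W_\infty^2W_0^{p-1}(R_{g_0}-1)\,dv_{\hat g}\le\int W_\infty^2|\nabla\vartheta_i|^2\,dv_{\hat g}\le\frac Ci.
\]
Letting $i\to\infty$ gives $R_{g_0}\equiv1$, a contradiction.

So $W_\infty$ vanishes at some point, and \eqref{wh} shows that $W\to0$ in $L^1_{loc}$. Since $W\le W_0$, the convergence holds in $L^l_{loc}$ for every $l<\infty$. The function $Z=\int_\tau^{\tau+1}W\,d\tau'$ satisfies
\[
\hL Z=\frac{2a}p\big(W^p(\cdot,\tau+1)-W^p(\cdot,\tau)\big)-a^2\int_\tau^{\tau+1}W^p\,d\tau'.
\]
By the interior $W^{2,l}$ estimates, $Z\to0$ locally uniformly. Since $W(\cdot,\tau+1)\le Z$, the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}:]
In case (b) we fix a large $\ell$, take $L'=\ell+x_1$ and $\delta'=\delta_\ell$, and apply Lemma \ref{upper2}. In case (a) we have $\lambda_1>0$ by Lemma \ref{Rone}. Choose $\ell$ so large that Lemma \ref{upper2} applies and $e^{\gamma\ell}\ge C_0$. By Lemma \ref{Rone} there is a time $\tau_1$ at which $W\le\delta_\ell$ on $\{x\le\ell+x_1\}$, and $W\le W_0\le1+e^{-\gamma(x-\ell)}$ on $\hM$. We apply Lemma \ref{upper2} to $W(\cdot,\tau_1+\cdot)$ and note that $X(\tau-\tau_1)=X(\tau)+O(1)$. In both cases, together with \eqref{lower}, we obtain \eqref{wcoll}. Hence
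\begin{equation}\label{scale2}
w\asymp\sigma^{n-2}r^{2-n}\quad\mbox{for }r\ge c\rho,\qquad w^{p-1}r^2\asymp(1-t)\min(1,\rho/r)^2.
\end{equation}
We apply Lemma \ref{interior} with $d=cr$, where $c$ is small. The time interval involved has length at most $(1-t)/2$, so $w$ varies by a bounded factor on the corresponding cylinder. Thus for $t\ge1/2$,
\begin{equation}\label{curv2}
|\Rm|\le\frac C{(1-t)\min(1,\rho/r)^2}\le C\sigma^{-4}.
\end{equation}

Let $t_k\to1$, $\sigma_k=\sigma(t_k)$ and
\[
v_k(\cdot,s)=\sigma_k^{2-n}w(\cdot,t_k+\sigma_k^4s).
\]
We have $\sigma_k^4/(1-t_k)=\rho(t_k)^2\to0$. As in the proof of Theorem \ref{thm2}, a subsequence converges in $C^\infty_{loc}(\hM\times\R)$ to a function $v$ with
\[
v^{p-1}v_s=\cL v,\qquad v\asymp r^{2-n},\qquad v_s\le0.
\]
Lemma \ref{end}, applied to the Kelvin transform of $v|_E$, gives $\beta>0$ such that $|v-\beta r^{2-n}|\le C$ for all $s$. The limits $v_\pm=\lim_{s\to\pm\infty}v$ satisfy $\cL v_\pm=0$ on $\hM$, and $v_\pm-\beta G$ are bounded. The singularity of $v_\pm-\beta G$ at $o$ is therefore removable. Since $\lambda_1>0$, we get $v_\pm=\beta G$, and so $v=\beta G$. Hence
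\[
\sigma_k^{-4}g(t_k)=(n-1)v_k(\cdot,0)^{\frac4{n-2}}h\longrightarrow(n-1)(\beta G)^{\frac4{n-2}}h.
\]

The metric $g_G=G^{4/(n-2)}h$ is complete and has Euclidean volume growth. If it is flat, then $(\hM,g_G)$ is isometric to $\R^n$. The resulting conformal map from $\hM$ to the punctured sphere extends across $o$ by Liouville's theorem on conformal maps. Thus, if $(M,h)$ is not conformal to the round sphere, $g_G$ is not flat. In this case the convergence just proved gives the lower bound in \eqref{rate2}, and \eqref{curv2} gives the upper bound.

Finally suppose that $(M,h)$ is conformal to the round sphere. By stereographic projection, $g_G=|d\bar z|^2$ for global coordinates $\bar z\in\R^n$, and $1+|\bar z|\asymp1/r$. The function $\bar w=w/G$ solves $\bar w^{p-1}\bar w_t=\Delta_{\bar z}\bar w$. By \eqref{scale2}, $\bar w\asymp\sigma^{n-2}$ on $\{|\bar z|\le C/\rho\}$ for any fixed $C$. Lemma \ref{interior} with $\Lambda=\sigma^{n-2}$ and $d=1/\rho$ gives
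\[
|\Rm|\le C\sigma^{-4}\rho^2=\frac C{1-t}\quad\mbox{for }r\ge\rho,\ t\ge1/2.
\]
For $r\le\rho$ the same bound follows from \eqref{curv2}. The singularity is therefore of type I, and the proof is complete.
\end{proof}

\end{document}
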